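\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mD}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\subn}{\mathrel{\unlhd\unlhd}}
\def\<{\langle}
\def\>{\rangle}

\title[A short proof of Wielandt's Join Theorem]{A short proof of Wielandt's Join Theorem for fusion systems and localities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

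\begin{abstract}
Henke has extended Wielandt's theorem on joins of subnormal subgroups to regular localities and to saturated fusion systems. We give short proofs of both extensions, and of the theorem on finite groups on which the second one depends. The result on groups is deduced from a factorization of $O^{p'}(G)$ and Sylow's theorem. For localities, we take a minimal partial subnormal subgroup containing the two given ones and show that they generate it, so that no subnormal series has to be constructed.
\end{abstract}

\maketitle

\section{Introduction}

By Wielandt's Join Theorem \cite{W39}, the subnormal subgroups of a finite group are closed under taking joins. Henke \cite{HJoin} found analogues of this theorem for regular localities and for saturated fusion systems. The purpose of this paper is to prove her theorems more simply.

\smallskip

A locality $(\L,\Delta,S)$ in the sense of Chermak \cite{C} resembles a finite group $\L$ with a Sylow $p$-subgroup $S$, except that only certain products are defined, as prescribed by a set $\Delta$ of subgroups of $S$. Every saturated fusion system comes from a \emph{regular} locality, and for these the Join Theorem takes the expected form.

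\begin{Th}[Henke]\label{T:Loc}
If $\H_1$ and $\H_2$ are partial subnormal subgroups of a regular locality $(\L,\Delta,S)$, then so is $\<\H_1,\H_2\>$, and
\[S\cap\<\H_1,\H_2\>=\<S\cap\H_1,S\cap\H_2\>.\]
\end{Th}

Subnormal subsystems of a fusion system may generate a subsystem which is not saturated \cite[Example~5.9]{HJoin}. Their join is therefore described by a minimality property.

\begin{Th}[Henke]\label{T:Fus}
Let $\E_1,\dots,\E_n$ be subnormal subsystems of a saturated fusion system $\F$, over $S_1,\dots,S_n$ respectively. Among the saturated subsystems $\G$ of $\F$ in which every $\E_i$ is subnormal, there is a smallest one. It is a subsystem over $\<S_1,\dots,S_n\>$, and it is subnormal in every such $\G$, in particular in $\F$.
\end{Th}

The minimality among all \emph{saturated} subsystems rests on a statement about finite groups.

\begin{Th}[Henke]\label{T:Grp}
Let $H_1,H_2$ be subnormal subgroups of a finite group $G$, let $S\in\Syl_p(G)$, and put $H:=\<H_1,H_2\>$ and $T:=S\cap H$. Then $T=\<S\cap H_1,S\cap H_2\>$ and
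\[\F_T(H)=\<\,\F_T(\<H_1,T\>),\;\F_T(\<H_2,T\>)\,\>.\]
\end{Th}

Our proofs depart from those in \cite{HJoin} at two points. There, the generation statement in Theorem~\ref{T:Grp} is obtained from five preparatory lemmas and a long analysis of a minimal counterexample. We observe instead that
\[O^{p'}(H)=O^{p'}(H_1)\,O^{p'}(H_2)\]
whenever $T$ normalizes $H_1$ and $H_2$. A Frattini argument and one application of Sylow's theorem then finish the proof.

\smallskip

Secondly, Theorem~\ref{T:Loc} is proved in \cite{HJoin} by building the join as a product of components with a group. One then has to show that this product is a partial subgroup, construct a subnormal series for it, and compute its Sylow subgroup. This uses the products studied in \cite{GH} and the centralizers of partial subnormal subgroups studied in \cite{HNorm}. We start with a minimal partial subnormal subgroup containing $\H_1$ and $\H_2$. It is already a regular locality, and all that remains is to show that $\H_1$ and $\H_2$ generate it.

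\smallskip

Several ideas are taken from \cite{HJoin}: the use of components and of the group $N_\L(S\cap F^*(\L))$ to pass from localities to groups, the reduction to $T$-invariant subgroups or subsystems by adjoining conjugates, and the comparison of $\F$ with $\G$ through the uniqueness of products with $p$-groups. In particular, our last section is a condensed form of Henke's argument. No result of \cite{HJoin} is assumed. Like that paper, we take for granted the Join Theorem for groups and the general theory of regular localities.

\subsubsection*{Organization of the paper}
Section~\ref{S:Groups} contains the proof of Theorem~\ref{T:Grp}. The facts we need about localities are listed in Section~\ref{S:Background}. Theorems~\ref{T:Loc} and~\ref{T:Fus} are proved in Sections~\ref{S:Loc} and~\ref{S:Fus}. Our terminology for fusion systems follows \cite[Part~I]{AKO}. Maps act on the right, and $\subn$ denotes subnormality.

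\section{Results on finite groups}\label{S:Groups}

\textbf{In this section $G$ is a finite group and $S$ is a Sylow $p$-subgroup of $G$.}

\smallskip

Besides the Join Theorem, we use the following standard facts (cf.\ \cite[Chapter~6]{KS}), where $H\subn G$ and $\pi$ is a set of primes.
\begin{itemize}
\item[(G1)] $S\cap H\in\Syl_p(H)$.
\item[(G2)] A component of $G$ lies in $H$ or centralizes $H$. So the product $E(G)$ of the components normalizes $H$.
\item[(G3)] If $|G:H|$ is a $\pi$-number, then $O^\pi(H)=O^\pi(G)$. Applied to $HO_\pi(G)$, this shows that $O_\pi(G)$ always normalizes $O^\pi(H)$.
\item[(G4)] A minimal subnormal subgroup of $G$ lies in $O_p(G)$, $O_{p'}(G)$ or $E(G)$.
\end{itemize}

\subsection{Two lemmas on joins}

The first lemma appears, with a different proof, as \cite[Lemma~2.1]{HJoin}, where it is credited to Meierfrankenfeld. We believe that the formula also occurs in Wielandt's paper \cite{W58}, but have not checked that source.

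\begin{lemma}\label{L:Sylow}
If $G=\<H_1,H_2\>$ with $H_1,H_2\subn G$, then $S=\<S\cap H_1,S\cap H_2\>$.
\end{lemma}

\begin{proof}
Put $T:=\<S\cap H_1,S\cap H_2\>$. We use induction on $|G|$ and may assume $H_1\neq1$. It suffices to find $1\neq N\unlhd G$ with $S\cap N\leq T$. Indeed, (G1) and induction applied to $G/N$ then give $SN=TN$, whence $S=T(S\cap N)=T$.

\smallskip

By (G4), a minimal subnormal subgroup of $H_1$ lies in one of the groups
\[O_{p'}(G),\qquad E(G),\qquad R:=O_p(G)\cap T.\]
So we only need to check that each of them is normal in $G$ and meets $S$ inside $T$. This is clear for $O_{p'}(G)$. A component $K$ is not central in $G$, so it lies in $H_1$ or $H_2$ by (G2). As $S\cap E(G)$ is the product of the groups $S\cap K$, it lies in $T$. Finally, (G3) gives $[R,O^p(H_i)]\leq O_p(G)\cap H_i\leq R$, and $T$ normalizes $R$. Hence $H_i=O^p(H_i)(S\cap H_i)$ normalizes $R$ for $i=1,2$, and $R\unlhd G$.
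\end{proof}

The second lemma belongs to Wielandt's theory of permutable subnormal subgroups \cite{W57}. It can be deduced from his factorization of the nilpotent residual of a join, but a direct proof is just as short.

\begin{lemma}\label{L:Factor}
Let $G=\<K_1,K_2\>$, where each $K_i$ is an $S$-invariant subnormal subgroup with $K_i=O^{p'}(K_i)$. Then $G=K_1K_2$.
\end{lemma}

\begin{proof}
Again we use induction on $|G|$ and assume $G\neq1$. The normal subgroup $Q:=O_p(G)O_{p'}(G)E(G)$ normalizes each $K_i$, by (G2), (G3) and the inclusion $O_p(G)\leq S$. Thus $Q\cap K_i\unlhd Q$, and
\[N:=(Q\cap K_1)(Q\cap K_2)\]
is a subgroup of $Q$. As $[N,K_i]\leq Q\cap K_i\leq N$, we have $N\unlhd G$. Moreover $N\neq1$ by (G4). Induction applied to $G/N$ gives $G=K_1NK_2=K_1K_2$.
\end{proof}

\subsection{The proof of Theorem~\ref{T:Grp}}

By the Join Theorem and (G1), we may assume $G=H$ and $S=T$. The first assertion is then Lemma~\ref{L:Sylow}. Put $L_i:=\<H_i,S\>$. Replacing $H_i$ by the subnormal subgroup $\<H_i^S\>$ does not change $L_i$, so we may assume that $S$ normalizes $H_1$ and $H_2$.

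\smallskip

Let $K_i:=O^{p'}(H_i)$. The group $K:=\<K_1,K_2\>$ is subnormal in $G$, is generated by $p$-elements, and contains $S$ by Lemma~\ref{L:Sylow}. Hence $K=O^{p'}(G)$ by (G3), and $K=K_1K_2$ by Lemma~\ref{L:Factor}. The Frattini argument gives $L_i=(L_i\cap K)N_{L_i}(S)$. As $K\unlhd G=\<L_1,L_2\>$, it follows that
\[G=K_1K_2X,\quad\mbox{where }X:=\<N_{L_1}(S),N_{L_2}(S)\>\leq N_G(S).\]

Now let $P\leq S$ and $g\in G$ with $P^g\leq S$. Write $g=abx$ with $a\in K_1$, $b\in K_2$ and $x\in X$. Then $P^{ab}\leq S$, and so
\[P^a\leq S^a\cap S^{b^{-1}}\leq L_1\cap L_2.\]
Since $S\in\Syl_p(L_1\cap L_2)$, there is $d\in L_1\cap L_2$ with $P^{ad}\leq S$. (For products of normal subgroups, this use of Sylow's theorem occurs in \cite[Lemma~2.3]{HJoin}.) Conjugation by $g$ is therefore the composite of the conjugation maps
\[P\xrightarrow{\ ad\ }P^{ad}\xrightarrow{\ d^{-1}b\ }P^{ab}\xrightarrow{\ x\ }P^g\]
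between subgroups of $S$. The first lies in $\F_S(L_1)$, the second in $\F_S(L_2)$, and the third in $\<\F_S(L_1),\F_S(L_2)\>$ by the definition of $X$. This proves $\F_S(G)\subseteq\<\F_S(L_1),\F_S(L_2)\>$, and the reverse inclusion is clear.\qed

\section{Background on localities}\label{S:Background}

\subsection{Partial groups and localities}

Definitions can be found in \cite{C}. Let $(\L,\Delta,S)$ be a locality, with product $\Pi$ defined on the set of words $\D$. Thus $S$ is a maximal $p$-subgroup of the finite partial group $\L$, and $\Delta$ is closed under taking overgroups in $S$.

\smallskip

For $g\in\L$, the conjugate $x^g:=\Pi(g^{-1},x,g)$ is defined for the elements $x$ of $\D(g):=\{x\in\L\colon (g^{-1},x,g)\in\D\}$. An element $g$ normalizes (or centralizes) a subset $\X$ if $\X\subseteq\D(g)$ and conjugation by $g$ fixes $\X$ setwise (or pointwise). For a word $w$, we write $S_w$ for the subgroup of those elements of $S$ whose successive conjugates by the entries of $w$ are defined and lie in $S$. Put $S_g:=S_{(g)}$, and let $c_g\colon S_g\to S$ be the conjugation map. The largest subgroup of $S$ normalized by all of $\L$ is denoted by $O_p(\L)$. For $R\leq S$ and $\X\subseteq\L$, let $\F_R(\X)$ be the fusion system over $R$ generated by the maps between subgroups of $R$ which are restrictions of some $c_g$ with $g\in\X$.

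\smallskip

If $\H\subn\L$ and $\X$ is a partial subgroup, then intersecting a subnormal series with $\X$ shows that $\H\cap\X\subn\X$. We also need the following results, in which $\M$ and $\N$ are partial normal subgroups of $\L$.
\begin{itemize}
\item[(L1)] A word $w$ lies in $\D$ if and only if $S_w\in\Delta$. In that case $S_w\leq S_{\Pi(w)}$, and on $S_w$ the map $c_{\Pi(w)}$ is the composite of the conjugations by the entries of $w$. If $P\in\Delta$, then $N_\L(P)$ is a group \cite[Section~2]{C}.
\item[(L2)] Every $g\in\L$ is a product $g=nf$ with $n\in\N$, $f\in N_\L(S\cap\N)$ and $S_g=S_{(n,f)}$. This combines the Frattini Lemma and Stellmacher's Splitting Lemma \cite[3.9, 3.11, 3.12]{C}.
\item[(L3)] $\N$ is the kernel of a homomorphism from $\L$ onto a partial group \cite[Lemma~3.16]{C}.
\item[(L4)] $\M\N\unlhd\L$ and $S\cap\M\N=(S\cap\M)(S\cap\N)$. Every $g\in\M\N$ is a product $g=mn$ with $m\in\M$, $n\in\N$ and $S_g=S_{(m,n)}$ \cite[Theorem~1]{HProd}.
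\end{itemize}

\subsection{Regular localities}

Suppose now that $(\L,\Delta,S)$ is regular. The theory of these localities originates with Chermak, and we use the account in \cite{HReg}. A \emph{component} of $\L$ is a quasisimple partial subnormal subgroup $\K$; in particular $\K\neq Z(\K)$. The product of all components is denoted by $E(\L)$, and the generalized Fitting subgroup by $F^*(\L)$.
\begin{itemize}
\item[(R1)] Every $\H\subn\L$ is a regular locality with Sylow subgroup $S\cap\H$, for a suitable set of objects. If $\N\unlhd\L$, then $C_\L(\N)\unlhd\L$ \cite[Theorem~3, Corollary~10.19]{HReg}.
\item[(R2)] $F^*(\L)\unlhd\L$, and $P\cap F^*(\L)\in\Delta$ for all $P\in\Delta$ \cite[Theorem~2, Lemma~10.2]{HReg}.
\item[(R3)] The product of any set of components is a partial normal subgroup of $F^*(\L)$, independent of the order of the factors. Moreover $E(\L)\unlhd\L$ and $F^*(\L)=E(\L)O_p(\L)$. If $\H\subn\L$ and $\K$ is a component, then $\K\subseteq\H$ or $\H\subseteq C_\L(\K)$ \cite[Theorem~4, Lemma~3.5]{HReg}.
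\item[(R4)] Conjugation by an element of $S$ is an automorphism of $\L$ and permutes the components \cite[Lemmas~10.11(c), 11.12]{HReg}. If $\N\unlhd\L$, then $(\N S,\Delta,S)$ is a locality \cite[Theorem~D(b)]{CH}.
\end{itemize}
Note that the components of $\H\subn\L$ are the components of $\L$ which lie in $\H$.

\section{The Join Theorem for regular localities}\label{S:Loc}

\subsection{A criterion for generation}

\begin{prop}\label{P:Generate}
Let $\H_1,\H_2$ be partial subnormal subgroups of a regular locality $(\L,\Delta,S)$. Assume that no proper partial normal subgroup of $\L$ contains both of them.
\begin{itemize}
\item[(a)] We have $\L=\<\H_1,\H_2\>$ and $S=\<S\cap\H_1,S\cap\H_2\>$.
\item[(b)] If $S$ normalizes $\H_1$ and $\H_2$, then $\F_S(\L)=\<\F_S(\H_1S),\F_S(\H_2S)\>$.
\end{itemize}
\end{prop}

\begin{proof}
Put
\[U:=S\cap F^*(\L),\quad G:=N_\L(U),\quad H_i:=G\cap\H_i,\quad \N:=E(\L),\quad \N_i:=E(\H_i).\]
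By (R2) and (L1), $G$ is a group. We have $S\in\Syl_p(G)$, $H_i\subn G$ and $S\cap H_i=S\cap\H_i$. As $F^*(\L)\unlhd\L$, an element $g\in\L$ lies in $G$ if and only if $U\leq S_g$.

\smallskip

Say that $g\in\L$ \emph{preserves} a subset $\X$ if $x^g\in\X$ for all $x\in\X\cap\D(g)$. We first note:
\begin{equation}\label{E:Preserve}
\mbox{If $a\in\L$ and $f\in G$ preserve $\X$ and $(a,f)\in\D$, then $af$ preserves $\X$.}
\end{equation}
To see this, put $g:=af$ and let $x\in\X\cap\D(g)$. By (L1) and (R2), the group $P:=U\cap S_{(g^{-1},x,g)}$ lies in $\Delta$. Its successive conjugates by the entries of
\[w:=(f^{-1},f,g^{-1},x,g,f^{-1},f)\]
are defined and lie in $U$, because $f$ normalizes $U$ and $F^*(\L)\unlhd\L$. So $w\in\D$ by (L1). Since $gf^{-1}=a$, we obtain $x^g=\Pi(w)=(x^a)^f\in\X$.

\smallskip

\noindent\emph{Step 1: We have $\H_i=\N_iH_i$, and every $g\in\L$ is a product $g=nf$ with $n\in\N$, $f\in G$ and $S_g=S_{(n,f)}$.}

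By (R3) and (L4), applied in the locality $F^*(\L)$, the group $U$ is generated by $O_p(\L)$ and the groups $S\cap\K$, where $\K$ runs over the components of $\L$. Let $\H\subn\L$, and let $f\in\H$ normalize $S\cap E(\H)$. By (R3), each component $\K$ lies in $E(\H)$ or is centralized by $f$. In both cases $S\cap\K\leq S_f$. Hence $U\leq S_f$, that is, $f\in G$. Both claims now follow from (L2), applied to $\N_i\unlhd\H_i$ and to $\N\unlhd\L$.

\smallskip

\noindent\emph{Step 2: We have $G=(G\cap\N)\<H_1,H_2\>$.}

By (L3), there is a surjective homomorphism $\rho$ on $\L$ with kernel $\N$. Step~1 shows that $\L\rho=G\rho$, so this is a group, and that $\H_i\rho=H_i\rho\subn G\rho$. If $\<H_1,H_2\>\rho\neq G\rho$, then by the Join Theorem for groups, $\<H_1,H_2\>\rho$ lies in a proper normal subgroup of $G\rho$. The preimage of that subgroup is a proper partial normal subgroup of $\L$ containing $\H_1$ and $\H_2$, contrary to our assumption.

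\smallskip

\noindent\emph{Step 3: Every component $\K$ of $\L$ lies in $\H_1$ or in $\H_2$.}

Otherwise $\H_1$ and $\H_2$ centralize $\K$ by (R3). The elements of $\N$ also preserve $\K$, as $\K\unlhd F^*(\L)$. By \eqref{E:Preserve} and Step~2, all elements of $G$ preserve $\K$. By \eqref{E:Preserve} and Step~1, so do all elements of $\L$. Thus $\K\unlhd\L$, and by (R1), $C_\L(\K)$ is a partial normal subgroup containing $\H_1$ and $\H_2$. Hence $C_\L(\K)=\L$, which contradicts $\K\neq Z(\K)$.

\smallskip

\textbf{(a)} We apply (L4) to the partial normal subgroups $\N_1,\N_2$ of the locality $F^*(\L)$, whose Sylow subgroup is $U$. Their product is a partial subgroup, so $\N=\N_1\N_2$ by Step~3. Moreover, every $n\in G\cap\N$ is a product $n_1n_2$ with $n_i\in\N_i$ and $U\leq S_{(n_1,n_2)}$. Then $n_i\in G\cap\N_i\leq H_i$. So Step~2 yields
\begin{equation}\label{E:G}
G=\<H_1,H_2\>.
\end{equation}
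Hence $\L=\N G=\<\H_1,\H_2\>$, and Lemma~\ref{L:Sylow} gives $S=\<S\cap\H_1,S\cap\H_2\>$.

\smallskip

\textbf{(b)} By (R4), $S$ permutes the components of $\H_i$ and so normalizes $\N_i$. As $\N_i\unlhd\N$, it follows from \eqref{E:Preserve} that $\N_i\unlhd\N S$. Let $g\in\L$, and write $g=nf$ as in Step~1. By (L4), applied in the locality $(\N S,\Delta,S)$, we have $n=n_1n_2$ with $n_i\in\N_i$ and $S_n=S_{(n_1,n_2)}$. So by (L1), $c_g$ is a composite of restrictions of $c_{n_1}$, $c_{n_2}$ and $c_f$. The map $c_{n_i}$ lies in $\F_S(\H_iS)$. By \eqref{E:G} and Theorem~\ref{T:Grp}, the map $c_f$ lies in
\[\F_S(G)=\<\F_S(H_1S),\F_S(H_2S)\>\subseteq\<\F_S(\H_1S),\F_S(\H_2S)\>.\]
Since the maps $c_g$ generate $\F_S(\L)$, this proves (b).
\end{proof}

\subsection{The proof of Theorem~\ref{T:Loc}}

Choose $\H$ minimal among the partial subnormal subgroups of $\L$ containing $\H_1$ and $\H_2$. By (R1), $\H$ is a regular locality with Sylow subgroup $T:=S\cap\H$. Both $\H_i$ are subnormal in $\H$, and by minimality no proper partial normal subgroup of $\H$ contains them both. So Proposition~\ref{P:Generate}(a) gives $\H=\<\H_1,\H_2\>$ and $T=\<S\cap\H_1,S\cap\H_2\>$.\qed

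\smallskip

With the same notation, Proposition~\ref{P:Generate}(b) shows that
\begin{equation}\label{E:LocFusion}
\F_T(\H)=\<\F_T(\H_1T),\F_T(\H_2T)\>\quad\mbox{if $T$ normalizes $\H_1$ and $\H_2$.}
\end{equation}

\section{The Join Theorem for fusion systems}\label{S:Fus}

\textbf{In this section $\F$ is a saturated fusion system over $S$.}

\subsection{Subnormal subsystems}

Let $\fS(\F)$ be the set of subnormal subsystems of $\F$, ordered by $\subn$. The group $S$ acts on this poset by conjugation, and $N_S(\E)$ denotes the stabilizer of $\E\in\fS(\F)$. We use two known results.
\begin{itemize}
\item[(F1)] There is a regular locality $(\L,\Delta,S)$ with $\F=\F_S(\L)$ \cite[Lemma~10.4]{HReg}. For any such locality, $\H\mapsto\F_{S\cap\H}(\H)$ is an isomorphism from the poset of partial subnormal subgroups of $\L$, ordered by inclusion, onto $\fS(\F)$ \cite[Theorem~F]{CH}.
\item[(F2)] If $\E\in\fS(\F)$ corresponds to $\H\subn\L$, then $N_S(\E)=N_S(\H)$. If $S\cap\H\leq T\leq N_S(\E)$, then $(\E T)_\F:=\F_T(\H T)$ is the only saturated subsystem $\mD$ of $\F$ over $T$ with $O^p(\mD)=O^p(\E)$ \cite[Theorem~B, Lemma~3.8]{HNorm}.
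\end{itemize}

Let $\E_1,\E_2\in\fS(\F)$ be subsystems over $S_1,S_2$. By (F1) and Theorem~\ref{T:Loc}, they have a least upper bound $\E_1\vee\E_2$ in $\fS(\F)$, which is a subsystem over $T:=\<S_1,S_2\>$. By (F2) and \eqref{E:LocFusion},
\begin{equation}\label{E:Join}
\E_1\vee\E_2=\<(\E_1T)_\F,(\E_2T)_\F\>\quad\mbox{if }T\leq N_S(\E_1)\cap N_S(\E_2).
\end{equation}

\begin{lemma}\label{L:Closed}
If $\G$ is a saturated subsystem of $\F$, then $\fX:=\fS(\F)\cap\fS(\G)$ is closed under the operation $\vee$ of $\fS(\F)$.
\end{lemma}

\begin{proof}
Let $\E_1,\E_2\in\fX$, let $T$ be as above, and put $\E:=\E_1\vee\E_2$. We show $\E\in\fX$ by induction on the number of morphisms of $\E$. We may assume that $\E_1\neq\E\neq\E_2$. Then each $\E_i$ is subnormal in a proper normal subsystem $\mD_i$ of $\E$.

\smallskip

The group $T$ lies in the Sylow subgroup of $\G$, so it acts on $\fX$. It fixes $\mD_i$, as $\E$ is a system over $T$. Hence the conjugates $\E_i^t$ with $t\in T$ lie in $\fX$, and every join of such conjugates is subnormal in $\mD_i$ and thus has fewer morphisms than $\E$. Adjoining one conjugate at a time, we obtain by induction that
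\[\E_i^*:=\bigvee_{t\in T}\E_i^t\in\fX.\]
Now $\E=\E_1^*\vee\E_2^*$, and $T$ fixes $\E_i^*$. Replacing $\E_i$ by $\E_i^*$ changes neither $\E$ nor $T$, so we may assume that $T$ fixes $\E_1$ and $\E_2$.

\smallskip

As $(\E_iT)_\G$ is a saturated subsystem of $\F$, the uniqueness in (F2) gives $(\E_iT)_\G=(\E_iT)_\F$. Applying \eqref{E:Join} both in $\F$ and in $\G$, we see that $\E$ is also the join of $\E_1$ and $\E_2$ in $\fS(\G)$. In particular, $\E\in\fX$.
\end{proof}

\subsection{The proof of Theorem~\ref{T:Fus}}

The join $\E:=\E_1\vee\dots\vee\E_n$ is a subnormal subsystem of $\F$ over $\<S_1,\dots,S_n\>$ in which every $\E_i$ is subnormal. If $\G$ is any saturated subsystem of $\F$ in which every $\E_i$ is subnormal, then $\E\subn\G$ by Lemma~\ref{L:Closed}. So $\E$ is the smallest such subsystem.\qed

\smallskip

The two further assertions of \cite[Theorem~5.4]{HJoin} hold by construction. Being a least upper bound, $\E$ does not depend on how the $\E_i$ are bracketed, and in any regular locality over $\F$ it corresponds to $\<\H_1,\dots,\H_n\>$, where $\H_i$ corresponds to $\E_i$.

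\end{document}
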